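# Conformal bound on multiparticle production in $\phi^4$ theory: exponential suppression at all multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an analytic upper bound on the probability of producing $n$ ultrarelativistic particles in weakly coupled four-dimensional $\lambda\phi^4$ theory. The bound holds at arbitrary $\lambda n$ and implies that the probability falls at least as fast as $2^{-n/2}$. It follows from conservation of the special conformal charge, and requires neither spherical symmetry nor numerical extrapolation. At $\lambda n\ll1$ we confine the high-energy limit of the tree-level exponent from both sides.

## 1. Introduction

A weakly coupled scalar theory ceases to be perturbative when the number $n$ of produced particles approaches the inverse coupling $\lambda^{-1}$ [1]. In this regime the probability for a few-particle operator $\hat{\mathcal O}$ to create $n$ quanta of total energy $E$ is expected to take the form [2]

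$$
\mathcal P_n(E)\equiv\sum_f|\langle f;E,n|\hat{\mathcal S}\,\hat{\mathcal O}(0)|0\rangle|^2\sim e^{F(\lambda n,\varepsilon)/\lambda},\tag{1}
$$

where $\varepsilon=E/n-m$. The tree and one-loop amplitudes grow factorially with $n$ [3]. The central question is whether the complete exponent $F$ stays negative. It was raised anew by the "Higgsplosion" proposal [4].

D.T. Son related $F$ to singular solutions of the classical field equation [5]. In the unbroken theory, analytic results of this approach are confined to $\lambda n\ll1$, and at high energies they are lower bounds [5, 6]. Demidov, Farkhtdinov, and Levkov solved Son's equations numerically, first at small $\lambda n$ [7] and then at arbitrary $\lambda n$ [8], and found exponential suppression. Their calculation assumes that a spherically symmetric saddle point dominates, and it reaches the limits $\lambda n\to\infty$ and $\varepsilon\to\infty$ by extrapolation. General arguments for suppression rely on dispersion relations and on the behavior of perturbative series at low momenta [9]. A direct proof is known for the anharmonic oscillator [10].

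In this Letter we consider the ultrarelativistic regime, where the probability is expected to be largest [8]. Following [5], we describe it by the massless theory. We show that at all $\lambda n$

$$
F\le F_+(\lambda n)\equiv-\int_0^{\lambda n}\!d\nu\,\theta_0(\nu),\qquad
\cosh\theta_0(\nu)=\frac{3}{2\sqrt2}\Big(1+\frac{\nu_0}{\nu}\Big),\tag{2}
$$

where $\theta_0>0$ and $\nu_0\approx15.6$ is defined in Eq. (15). Since $\theta_0>\frac12\ln2$, this gives $\mathcal P_n\lesssim2^{-n/2}$ with exponential accuracy. To our knowledge, Eq. (2) is the first explicit analytic bound of this kind at $\lambda n\gtrsim1$. We derive it twice: from Son's equations, and then in the regularized quantum theory without reference to saddle points.

## 2. Semiclassical method

We recall the method of [5] in the form used in [7, 8]. The action is

$$
S=\frac1{2\lambda}\int d^4x\,\big(-\phi\Box\phi-\phi^4/2\big).
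$$

One replaces $\hat{\mathcal O}$ with $\exp\{-\int d^3\boldsymbol x\,J\hat\phi(0,\boldsymbol x)/\lambda\}$. The probability is then saturated by a complex solution of

$$
\Box\phi+\phi^3=iJ(\boldsymbol x)\,\delta(t)\tag{3}
$$

on a time contour running from $+i\infty$ to $0$ and then to $+\infty$. The solution vanishes at the beginning of the contour. At the end it becomes free,

$$
\phi\to\int\frac{d^3\boldsymbol k}{(2\pi)^{3/2}\sqrt{2\omega}}\big(f_{\boldsymbol k}e^{i\boldsymbol{kx}-i\omega t}+g^*_{\boldsymbol k}e^{-i\boldsymbol{kx}+i\omega t}\big),\qquad f_{\boldsymbol k}=e^{-\theta+2\omega T}g_{\boldsymbol k},\tag{4}
$$

with $\omega=|\boldsymbol k|$. The real parameters $T$ and $\theta$ are fixed by $\lambda E=\int d^3\boldsymbol k\,\omega f_{\boldsymbol k}g_{\boldsymbol k}^*$ and $\lambda n=\int d^3\boldsymbol k\,f_{\boldsymbol k}g_{\boldsymbol k}^*$. The exponent $F_J$ computed on the solution obeys

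$$
\partial F_J/\partial(\lambda n)=-\theta,\qquad\partial F_J/\partial(\lambda E)=2T.\tag{5}
$$

Finally, $F$ is the limit of $F_J$ as the source becomes weak and pointlike.

We impose no symmetry on $\phi$, only the usual fall-off conditions. On the Euclidean part of the contour we require $|\phi|+R|\partial\phi|=O(R^{-p})$ with $p>3/2$, where $R$ is the four-dimensional distance. The free propagator has $p=2$. On the Minkowski part we require that the waves carry all their charges to future null infinity and that the integrals (9), (12) below converge.

## 3. Conformal sum rule

Introduce $u=t-r$, $v=t+r$, the unit vector $\boldsymbol\Omega=\boldsymbol x/r$, and $\psi=r\phi$. Away from the source Eq. (3) reads

$$
\partial_u\partial_v\psi+\frac{\psi^3-\nabla^2\psi}{(v-u)^2}=0,
$$

where $\nabla$ acts on the unit sphere. Denote

$$
A=\int d\Omega\,(\partial_u\psi)^2,\qquad B=\int d\Omega\,(\partial_v\psi)^2,\qquad U=\int d\Omega\,\big[(\nabla\psi)^2+\psi^4/2\big].
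$$

The field equation gives $\partial_vA=-\partial_uU/(v-u)^2$ and $\partial_uB=-\partial_vU/(v-u)^2$. Any quadratic polynomial $\xi$ satisfies $\xi'(u)+\xi'(v)=2[\xi(v)-\xi(u)]/(v-u)$. Therefore

$$
\partial_vX+\partial_uY=0,\qquad X=\xi(u)A+\frac{\xi(v)U}{(v-u)^2},\qquad Y=\xi(v)B+\frac{\xi(u)U}{(v-u)^2}.\tag{6}
$$

This is Morawetz's conformal identity [11]. It involves no complex conjugation, so it holds for complex fields and complex time. The flux $X-Y$ vanishes at $r=0$. Hence the charge

$$
Q_\xi=\int_0^\infty dr\,(X+Y)
$$

is conserved on each part of the contour. For $\xi=1,\,u,\,u^2$ we denote its values at $t>0$ by $\lambda E$, $D$, and $K$. These are the energy, the dilatation charge, and the special conformal charge.

On the Euclidean part $Q_\xi=O(|t|^{3-2p})$ as $t\to i\infty$, so all three charges vanish there. At $t=0$ the derivative $\partial_t\psi$ jumps by $irJ$. This gives

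$$
\lambda E=i\!\int\! d^3\boldsymbol x\,J\dot\phi,\qquad D=i\!\int\! d^3\boldsymbol x\,J\,\partial_r(r\phi),\qquad K=i\!\int\! d^3\boldsymbol x\,r^2J\dot\phi,\tag{7}
$$

where $\dot\phi$ is the mean of the two one-sided time derivatives. We characterize the source by the ratio

$$
\delta=|\lambda EK-D^2|/(\lambda n)^2.\tag{8}
$$

A pointlike source $J=j\delta^{(3)}(\boldsymbol x)$ supplies finite energy, but has $K=0$ because of the factor $r^2$. Its dilatation charge $D=ij\phi(0)$ is the source term of the action, which disappears as $j\to0$ [5]. Thus the limit that defines $F$ in Son's method has $\delta\to0$. We keep $\delta$ finite for now.

Next, we evaluate the same charges at $v\to\infty$:

$$
Q_\xi=\int du\,d\Omega\,\Big\{\xi(u)(\partial_u\psi)^2+\tfrac12\xi''\big[(\nabla\psi)^2+\psi^4/2\big]\Big\}.\tag{9}
$$

Notably, *the interaction survives in $K$ even though the outgoing waves are free*, because the weight $v^2$ compensates for their spreading. This is a classical counterpart of the collinear terms in conformal Ward identities for amplitudes, which change the number of external legs [12, 13].

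Define $b_{\boldsymbol k}=e^{-\theta/2+\omega T}g_{\boldsymbol k}$, so that $f_{\boldsymbol k}g^*_{\boldsymbol k}=|b_{\boldsymbol k}|^2$, and

$$
h(u,\boldsymbol\Omega)=-i\int_0^\infty d\omega\,\sqrt{\omega/4\pi}\;b_{\omega\boldsymbol\Omega}\,e^{-i\omega u}.\tag{10}
$$

Taking the angular integral in Eq. (4) by stationary phase, we find the field at null infinity,

$$
\psi=e^{-\theta/2}\,h(u+iT,\boldsymbol\Omega)+e^{\theta/2}\,\bar h(u+iT,\boldsymbol\Omega).\tag{11}
$$

Here $\bar h$ is the complex conjugate of $h$, continued analytically from real arguments. Both terms are analytic between the lines $\operatorname{Im}u=0$ and $\operatorname{Im}u=-T$. We can therefore remove $T$ by moving the contour in Eq. (9).

The combination $K-D^2/\lambda E$ is unchanged by any shift of $u$, real or complex. We use a further real shift to set $\int u|\partial_uh|^2=0$. From now on $\int$ without a measure means $\int du\,d\Omega$, and

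$$
\begin{gathered}
\lambda n=2i\!\int\!\bar h\,\partial_uh,\qquad\lambda E=2\!\int\!|\partial_uh|^2,\qquad K_0=2\!\int\!\big(u^2|\partial_uh|^2+|\nabla h|^2\big),\\
q=\int|h|^4,\qquad w=\int\bar h\,h^3 .
\end{gathered}\tag{12}
$$

Substitute Eq. (11) into Eq. (9). Terms containing only $h$ or only $\bar h$ have frequencies of one sign and integrate to zero. We arrive at the exact sum rule

$$
K-\frac{D^2}{\lambda E}=K_0+3q+2e^{-\theta}w+2e^{\theta}\bar w.\tag{13}
$$

For a local few-particle source the left-hand side vanishes. The last two terms must then cancel the positive quantity $K_0+3q$. We now show that this is impossible at small $|\theta|$.

## 4. Bound on the exponent

Every function of the form (10) satisfies three inequalities:

$$
|w|\le q/\sqrt2,\tag{14}
$$

$$
3q\le\frac{\lambda n}{\nu_0}\,K_0,\qquad\nu_0=\frac43M,\tag{15}
$$

$$
(\lambda n)^2\le\lambda E\,K_0.\tag{16}
$$

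They hold for any choice of the origin of $u$. Here $M=\int d^2\boldsymbol y\,\Phi^2\approx11.70$, where $\Phi$ is the positive decaying solution of $\partial_{\boldsymbol y}^2\Phi-\Phi+\Phi^3=0$ on the plane.

**Proof of Eq. (14).** Write $|h|^2=\rho+\bar\rho$, where $\rho$ contains the harmonics $e^{-i\omega u}$ with $\omega>0$. Then $\int|\rho|^2=q/2$. The function $h^2$ contains only such harmonics, so $w=\int\bar\rho\,h^2$. The Cauchy–Schwarz inequality gives $|w|^2\le(q/2)\,q$. This estimate is equivalent to the classical bound $1+\sqrt2$ on the norm of the Hilbert transform in $L^4$, which is sharp [14].

**Proof of Eq. (15).** First consider a function on $\mathbb R\times\mathbb R^2$,

$$
H(x,\boldsymbol y)=\int_0^\infty\frac{dk}{2\pi}\,H_k(\boldsymbol y)\,e^{-ikx},
$$

and let $s_k=\|H_k\|_4$, with norms taken over $\boldsymbol y$. The Plancherel, Minkowski, and Hölder relations give the first step in

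$$
\int dx\,d^2\boldsymbol y\,|H|^4\le\int_0^\infty\!\frac{dP}{(2\pi)^3}\Big(\int_0^P\!dk\,s_ks_{P-k}\Big)^2\le\frac1{8\pi^2}\Big(\int_0^\infty\!dk\,\sqrt k\,s_k^2\Big)^2 .
$$

The second step is the Cauchy–Schwarz inequality with $\int_0^Pdk\,[k(P-k)]^{-1/2}=\pi$, cf. [15]. Now use Weinstein's sharp inequality [16],

$$
s_k^4\le\frac2M\,\|H_k\|_2^2\,\|\partial_{\boldsymbol y}H_k\|_2^2 ,
$$

and apply Cauchy–Schwarz once more in $k$. The result is

$$
\int dx\,d^2\boldsymbol y\,|H|^4\le\frac1{4M}\Big(2i\!\int\! dx\,d^2\boldsymbol y\,\bar H\partial_xH\Big)\Big(2\!\int\! dx\,d^2\boldsymbol y\,|\partial_{\boldsymbol y}H|^2\Big).\tag{17}
$$

To apply this to $h$, we map null infinity to a null plane, as in [17]. Let $\gamma_\pm=1\pm\Omega_z$, and let $\boldsymbol y$ be the stereographic coordinate with $d\Omega=\gamma_\pm^2d^2\boldsymbol y$. Set $H_\pm(x,\boldsymbol y)=\gamma_\pm h(\gamma_\pm x,\boldsymbol\Omega)$. The left-hand side of Eq. (17) becomes $\int\gamma_\pm|h|^4$, and the first bracket becomes $\lambda n$. The two-dimensional gradient integral is conformally invariant, and $|\nabla\gamma_\pm|^2=\gamma_+\gamma_-$. Hence the second bracket equals

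$$
2\int\Big[\gamma_\pm|\nabla h|^2+\gamma_\mp|\partial_u(uh)|^2\pm2\operatorname{Re}\big(\nabla\Omega_z\cdot\nabla\bar h\;\partial_u(uh)\big)\Big].
$$

Averaging over the two signs and using $\int|\partial_u(uh)|^2=\int u^2|\partial_uh|^2$, we obtain $q\le\lambda nK_0/4M$. This is Eq. (15).

**Proof of Eq. (16).** Let $G=\omega\int du\,e^{i\omega u}h/\sqrt\pi$. With the measure $d\omega\,d\Omega$, the integrals of $|G|^2$ and $|G|^2/\omega$ equal $\lambda E$ and $\lambda n$, and that of $|\partial_\omega G|^2$ is at most $K_0$. Integration by parts gives, for real $\kappa$,

$$
0\le\int d\omega\,d\Omega\,|\partial_\omega G-G/\omega+\kappa G|^2\le K_0-2\kappa\lambda n+\kappa^2\lambda E .
$$

The choice $\kappa=n/E$ yields Eq. (16).

We return to the sum rule. Taking the real part of Eq. (13) and using Eqs. (16) and (15), we find for $\delta\le1$

$$
4|w|\cosh\theta\ge(1-\delta)K_0+3q\ge3q\Big[1+(1-\delta)\frac{\nu_0}{\lambda n}\Big].
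$$

Since $q>0$, Eq. (14) shows that *every* such saddle point obeys

$$
\cosh\theta\ge\frac3{2\sqrt2}\Big[1+(1-\delta)\frac{\nu_0}{\lambda n}\Big].\tag{18}
$$

In the limit $\delta\to0$ this means $|\theta|\ge\theta_0(\lambda n)$. The physical branch starts from $F=0$ and $\theta=+\infty$ at $\lambda n=0$ [5], and it cannot cross the forbidden band. Integrating Eq. (5) along the branch gives the bound (2).

The integral in Eq. (2) is elementary:

$$
F_+=-\lambda n\,\theta_0-3\nu_0\ln\frac{e^{\theta_0}-1/\sqrt2}{e^{\theta_0}-\sqrt2},\qquad\theta_0=\theta_0(\lambda n).\tag{19}
$$

## 5. Derivation without saddle points

The above argument inherits two assumptions of Son's method: that the limit $J\to0$ reproduces the few-particle process, and that the chosen branch of solutions dominates. Both can be avoided.

Let $\hat{\mathcal O}$ be a scalar primary operator of dimension $\Delta\ll\lambda^{-1}$, such as $\hat\phi$ or $\hat\phi^2$. In a conformal theory the state $\Psi\propto e^{-\hat E}\hat{\mathcal O}(0)|0\rangle$ is an eigenvector of the conformal Hamiltonian $\hat{\mathcal H}=(\hat Q_1+\hat Q_{u^2})/2\lambda$ with eigenvalue $\Delta$ [18]. We normalize $\Psi$ and denote its component with $n$ outgoing particles by $\Psi_n$. By scale invariance, $\mathcal P_n(E)$ equals $p_n=\|\Psi_n\|^2$ times an $n$-independent factor that is a power of $E$. As in the semiclassical method, we neglect the conformal anomaly, which is of relative order $\lambda$.

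We regularize the theory by keeping any finite set of outgoing modes $\chi_j$ with finite integrals (12):

$$
\hat h=\sqrt\lambda\,\sum_j\chi_j\hat a_j,\qquad 2i\int\bar\chi_j\partial_u\chi_k=\delta_{jk}.
$$

The limit $\lambda\to0$ is taken before the regulator is removed, as in the lattice calculations [7, 8]. Normal ordering of Eq. (9) gives $\hat{\mathcal H}=\hat{\mathcal H}_0+\hat V+\hat W+\hat W^\dagger$, where

$$
\hat{\mathcal H}_0=\frac1\lambda\int\big[(1+u^2)\,\partial_u\hat h^\dagger\partial_u\hat h+\nabla\hat h^\dagger\nabla\hat h\big],\qquad\hat V=\frac3{2\lambda}\int\hat h^{\dagger2}\hat h^2,\qquad\hat W=\frac1\lambda\int\hat h^\dagger\hat h^3 .
$$

Below, $c$ denotes constants that depend only on the set of modes.

Equation (16), applied to one-particle states, gives $\hat{\mathcal H}_0\ge\hat N$, where $\hat N$ is the particle number. Equation (15) says that the classical quartic polynomial $\lambda N\mathcal H_0/\nu_0-V$ is nonnegative. Its antinormally ordered operator is then nonnegative too, being an integral of coherent-state projectors with a nonnegative weight. Reordering produces only bilinear and constant terms, so

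$$
\hat V\le\lambda\hat N\hat{\mathcal H}_0/\nu_0+c\lambda(\hat N+1).\tag{20}
$$

Next, we repeat the proof of Eq. (14) with $\hat h^\dagger\hat h=\hat\rho+\hat\rho^\dagger$. We have $\lambda\hat W=\int\hat\rho^\dagger\hat h^2$, and normal ordering gives $\int\hat\rho^\dagger\hat\rho\le\lambda\hat V/3+c\lambda^2\hat N$. With $V_n=\langle\Psi_n|\hat V|\Psi_n\rangle$, the Cauchy–Schwarz inequality yields

$$
|\langle\Psi_n|\hat W|\Psi_{n+2}\rangle|\le\frac{\sqrt2}3\big[(V_n+c\lambda np_n)\,V_{n+2}\big]^{1/2}.\tag{21}
$$

Define $y_n\ge0$ by $y_n^2=\langle\Psi_n|\hat{\mathcal H}_0+\hat V|\Psi_n\rangle$. Then $np_n\le y_n^2\le c(n+\lambda n^2)$, and Eq. (20) implies

$$
V_n+c\lambda np_n\le\Big[\frac{\lambda n}{\lambda n+\nu_0}+O(\lambda)\Big]y_n^2 .
$$

Projecting $\hat{\mathcal H}\Psi=\Delta\Psi$ onto $\Psi_n$, we get

$$
y_n^2-\Delta p_n=-\langle\Psi_n|\hat W|\Psi_{n+2}\rangle-\langle\Psi_n|\hat W^\dagger|\Psi_{n-2}\rangle .
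$$

Fix a small $\nu>0$. For all $n\ge\nu/\lambda$, the last three relations combine into

$$
2\cosh\theta_n\;y_n\le y_{n-2}+y_{n+2},\qquad\cosh\theta_n=(1-\eta)\cosh\theta_0(\lambda n).\tag{22}
$$

Here $\eta$ is independent of $n$ and tends to zero together with $\lambda$ and $\lambda\Delta$. At small $\lambda$ the numbers $\theta_n$ decrease with $n$ and are bounded below by a positive constant.

Equation (22) forces exponential decay, much as for a wave function under a barrier [19]. Take $0<\theta'\le\theta_{n+2\ell}$ and set $z_k=y_k-e^{-\theta'}y_{k-2}$. Equation (22) gives $z_{k+2}\ge e^{\theta'}z_k$ for $n\le k\le n+2\ell$. Therefore

$$
y_n\le e^{-\theta'}y_{n-2}+e^{-\ell\theta'}y_{n+2\ell}.\tag{23}
$$

First choose $\theta'=\inf_k\theta_k$ and send $\ell\to\infty$. The last term disappears because $y_k$ is polynomially bounded. Thus $y_n\le y_{n-2}$ for all $n\ge\nu/\lambda$.

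Now choose $\ell\sim\lambda^{-1/2}$ and $\theta'=\theta_{n+2\ell}$. Since $y_{n+2\ell}\le y_{n-2}$, Eq. (23) becomes

$$
y_n\le e^{-\theta_0(\lambda n)+o(1)}\,y_{n-2},
$$

uniformly in $n$. We multiply these inequalities starting from $n\approx\nu/\lambda$, use $p_n\le y_n^2$, and send $\nu\to0$ at the end. At fixed $\lambda n$ this gives

$$
\limsup_{\lambda\to0}\,\lambda\ln p_n\le F_+(\lambda n).\tag{24}
$$

The right-hand side depends neither on the set of modes nor on the operator $\hat{\mathcal O}$. The bound therefore survives removal of the regulator and does not rely on universality of the exponent.

## 6. Comparison with known results

At $\lambda n\ll1$ the exponent is determined by tree diagrams [5],

$$
F=\lambda n\ln\frac{\lambda n}{16}-\lambda n+\lambda nf(\varepsilon)+O(\lambda^2n^2).
$$

Son obtained $f(\infty)\ge\ln(2/\pi^2)\approx-1.596$ from the solution

$$
\phi=\frac{\sqrt8\,z}{R^2-z^2},\qquad R^2=(\tau+1)^2+\boldsymbol x^2,\qquad\tau=-it,\tag{25}
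$$

which is singular at the origin for $z=1$. This solution tests our sum rule. It has $h=-\sqrt2\,e^{-\theta/2}/(u-i)$, and hence $\lambda n=K_0=8\pi^2e^{-\theta}$ and $w=-4\pi^2e^{-2\theta}$. The leading terms $K_0+2e^\theta\bar w$ of Eq. (13) at $\theta\to\infty$ indeed cancel.

Expanding Eq. (19) at small $\lambda n$, we find the upper bound

$$
f(\infty)\le\ln(4\sqrt2/M)\approx-0.727 .
$$

Son's lower bound can also be improved. Let $\phi[a]$ be the sum of tree diagrams built on the free wave $\int d\mu\,a(\omega)e^{-\omega\tau+i\boldsymbol{kx}}$, where $d\mu=d^3\boldsymbol k/[(2\pi)^32\omega]$. Denote by $\phi_n[a]$ its term of order $n$ in $a$, evaluated at the origin. The tree-level variational principle [5, 6] states that, for every trial profile $a$,

$$
f(\infty)\ge\ln\frac{16}{\int d\mu\,|a|^2}+\limsup_{n\to\infty}\frac2n\ln|\phi_n[a]| .\tag{26}
$$

The solution (25) is $\phi[za_0]$ with $a_0=8\sqrt2\,\pi^2e^{-\omega}$. It has $\int d\mu\,a_0^2=8\pi^2$ and $\phi_n[a_0]=\sqrt8$ for odd $n$.

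All tree diagrams have the same sign. The integrand of $\phi_n[a_0]$ therefore defines a probability distribution of the final momenta. To find its one-particle moments, replace $a_0\to a_0(1+\alpha\omega^l)$. The solution of the linearized field equation with this asymptotic behavior is

$$
\frac{\partial\phi}{\partial\alpha}=\sqrt8\,z\,\big[(-\partial_\tau)^lR^{-2}\big]\,\frac{3\zeta^2+3(l+1)\zeta+l(l+2)}{(l+2)(l+3)},\qquad\zeta=\frac{R^2+z^2}{R^2-z^2}.
$$

At the origin the coefficient of $z^n$ equals $n\phi_n[a_0]\langle\omega^l\rangle$. At large $n$ it is fixed by the double poles at $z=\pm1$:

$$
\langle\omega^l\rangle\to\frac{6\,(l+1)!}{(l+2)(l+3)}.
$$

These moments determine the limiting distribution uniquely. It is that of a product $x_1x_2$ of independent variables with densities $x_1e^{-x_1}$ on $(0,\infty)$ and $6x_2(1-x_2)$ on $(0,1)$. For this distribution $\langle\omega-\ln\omega\rangle=5/6+\gamma_E$, where $\gamma_E$ is Euler's constant.

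Now take $a=a_0\,e^{(\omega-\ln\omega)/4}$, for which $\int d\mu\,a^2=8\pi^2\sqrt{32\pi/27}$. Jensen's inequality gives

$$
\frac2n\ln\frac{\phi_n[a]}{\phi_n[a_0]}\ge\frac12\langle\omega-\ln\omega\rangle .
$$

Since $\omega-\ln\omega$ is positive, Fatou's lemma allows us to use the limiting distribution on the right as $n\to\infty$. Equation (26) then yields

$$
f(\infty)\ge\ln\frac2{\pi^2}+\frac5{12}+\frac{\gamma_E}2-\frac12\ln\frac{32\pi}{27}\approx-1.548 .
$$

Altogether,

$$
-1.55<f(\infty)<-0.72 .\tag{27}
$$

At larger $\lambda n$ the bound (2) shows that loops remove the factorial growth. Son's tree-level estimate of $F$ reaches zero at $\lambda n=8\pi^2e\approx215$, whereas Eq. (19) gives $F_+\approx-172$ there. Asymptotically,

$$
F_+=-\tfrac12\lambda n\ln2-3\nu_0\ln(\lambda n)+O(1).
$$

The slope extrapolated from spherically symmetric solutions in [8] is $-2.57\pm0.06$ at $\varepsilon\to\infty$. It satisfies our bound $-\frac12\ln2\approx-0.35$ with a wide margin. We do not claim that the bound is saturated.

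## 7. Conclusions

We showed that production of ultrarelativistic particles by a local few-particle operator in weakly coupled $\lambda\phi^4$ theory is exponentially suppressed at every $\lambda n$, and obtained the explicit bound (2), (19). The mechanism is that a local source supplies energy but no special conformal charge, while any real outgoing wave carries a positive amount of it. The result covers final states of arbitrary angular structure, including multijet configurations that a spherical Ansatz does not describe.

Our derivation is restricted to the massless theory. According to [8], the exponent of the massive unbroken theory cannot decrease with energy. If, as assumed in [5], its limit at $\varepsilon\to\infty$ is the massless exponent, then $F(\lambda n,\varepsilon)\le F_+(\lambda n)$ at all $\varepsilon$. We have not proved that assumption, and we make no claim about nonrelativistic production in the broken phase.
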